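# Projections of short generating functions are long: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Pak proved that, unless #P ⊆ FP/poly, projecting a short rational generating function can increase its length superpolynomially. We give an elementary proof of a stronger statement. We write down a union of $2r$ arithmetic progressions whose generating function, evaluated at roots of unity, counts the solutions of every 3-CNF formula in $r$ variables. A short expression for this function could be evaluated numerically in polynomial time. The proof uses no lattice-point algorithm and no Presburger arithmetic, and it needs no bound on the number of factors in the denominators. The same example handles unions, intersections and Minkowski sums.

## 1. Introduction

The *generating function* (GF) of a finite set $S\subset\mathbb N$ is $\sum_{n\in S}t^n$. A *presentation* of it is an expression

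$$
\sum_{i=1}^{M}\frac{c_i\,t^{a_i}}{(1-t^{b_{i1}})\cdots(1-t^{b_{ik_i}})},
\qquad c_i\in\mathbb Q,\quad a_i,b_{ij}\in\mathbb Z,\quad b_{ij}\ne0,
\tag{1}
$$

that equals it as a rational function. The *length* of the presentation is the total bit length of its constants, and its *index* is $\max_i k_i$. The definitions for subsets of $\mathbb N^2$ are the same, with monomials in two variables $t,u$. The *projection* of the GF of $T\subset\mathbb N^2$ is the GF of $\{n:(n,j)\in T\text{ for some }j\}$. As usual, FP/poly is the class of functions computable in polynomial time with advice of polynomial length that depends only on the input length.

### Previous results

In fixed dimension, the integer points of a rational polytope have a presentation of bounded index and polynomial length (Barvinok [B]). So do their projections (Barvinok and Woods [BW]). Woods [W] showed that it is hard to *compute* a projection when the input is only a presentation. The central result of Nguyen and Pak is that a short presentation of the projection need not even *exist*.

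> **Theorem** ([NP, Theorem 1.5 = Corollary 7.2]). Assume #P ⊄ FP/poly. There are two-variable GFs $f_r$, with presentations of bounded index and length $\mathrm{poly}(r)$, whose projections do not have presentations of bounded index and length $\mathrm{poly}(r)$.

Theirs is the only proof I know of. It has four main ingredients:

- a translation of Boolean circuits into quantified Presburger formulas;
- a decomposition of quantifier-free formulas into polyhedra, followed by Barvinok's theorem;
- the algorithms of [BP, BW] for Hadamard products and monomial substitutions;
- a compression lemma that reduces the number of variables.

Their companion theorems on unions, intersections and Minkowski sums also use the Barvinok–Woods projection theorem.

### What is new

**Theorem 1.** *There are explicit GFs $f_r(t,u)$, $r\ge1$, with presentations of index $1$ and length $\mathrm{poly}(r)$, that have the following property. If their projections $h_r(t)$ have presentations of length $\mathrm{poly}(r)$, of any index, then* #P ⊆ FP/poly.

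This implies the theorem of Nguyen and Pak and strengthens it in two ways.

- The index of the presentation of $h_r$ may grow with $r$. The algorithms used in [NP] run in polynomial time only for fixed index.
- The index of $f_r$ is $1$, where the construction in [NP] gives $5$. This is optimal, because a presentation of index $0$ is a list of monomials.

The proof uses none of the four ingredients above. Its only external input is the counting form of the Cook–Levin theorem, which [NP] also uses: *the problem #3SAT of counting the satisfying assignments of a 3-CNF formula is #P-complete* [AB, §17.3].

The simplification comes from never extracting a coefficient of a GF. We only evaluate the GF at one point, and the choice of that point encodes the formula.

Several devices below are classical. Encodings of satisfiability by residue classes and by roots of unity go back to Stockmeyer and Meyer [SM] and to Plaisted [P]. The moduli are those of Gödel's β-function [G]. Evaluating near a removable singularity and rounding is familiar from lattice-point counting.

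## 2. The example

Fix $r\ge1$. A *literal* is a pair $(v,\varepsilon)$ with $1\le v\le r$ and $\varepsilon\in\{0,1\}$, read as "$x_v=\varepsilon$". A *clause* is a set of one, two or three literals, and a *formula* $\Phi$ is a set of clauses. An *assignment* is a set of literals containing exactly one of $(v,0),(v,1)$ for each $v$. It *satisfies* $\Phi$ if it meets every clause of $\Phi$. Let $\#\Phi$ be the number of satisfying assignments.

Let $K=O(r^3)$ be $r$ plus the number of all possible clauses, and put $Q=K!$. Since $K\ge r+2$, we have $Q>2^r$. The numbers

$$1+Q,\quad 1+2Q,\quad\dots,\quad 1+KQ$$

are pairwise coprime. Indeed, a prime dividing two of them divides $jQ$ for some $0<j<K$, so it divides $Q$, which is impossible.

Name these $K$ numbers $p_v$, one for each variable, and $q_C$, one for each possible clause $C$. Let $N$ be their product, so that $\log N=O(K^2\log K)$. For each literal $\lambda=(v,\varepsilon)$ define

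$$
A_\lambda=\{\,0\le n<N:\ n\equiv\varepsilon \pmod{p_v},\ \text{ and } q_C\mid n \text{ for every clause } C\ni\lambda\,\}.
$$

By the Chinese remainder theorem, these conditions amount to one congruence $n\equiv a_\lambda\pmod{b_\lambda}$, where $b_\lambda\mid N$ and $0\le a_\lambda<b_\lambda$. So $A_\lambda$ is an arithmetic progression, with GF

$$g_\lambda(t)=\frac{t^{a_\lambda}-t^{a_\lambda+N}}{1-t^{b_\lambda}}.$$

List the literals as $\lambda_1,\dots,\lambda_{2r}$ and put

$$f_r(t,u)=\sum_{j=1}^{2r}u^j\,g_{\lambda_j}(t).$$

This is the GF of a finite subset of $\mathbb N^2$, presented with index $1$ and length $O(r\log N)=\mathrm{poly}(r)$. Its projection $h_r(t)$ is the GF of $\bigcup_\lambda A_\lambda$. All the numbers defined here depend only on $r$ and can be computed in time $\mathrm{poly}(r)$.

## 3. Proof of Theorem 1

Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$.

**Lemma 2.** *Let $\Phi$ be a formula containing the $r$ trivial clauses $\{(v,0),(v,1)\}$, and let $d=\prod_{C\in\Phi}q_C$. Then $h_r(e(1/d))$ is an integer, and*

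$$h_r(e(1/d))\equiv(-1)^{r+1}\,\#\Phi \pmod Q.$$

*Proof.* Put $\zeta=e(1/d)$, so that $\zeta^N=1$. For a nonempty set $X$ of literals, let $A_X=\bigcap_{\lambda\in X}A_\lambda$. By inclusion–exclusion,

$$h_r(\zeta)=\sum_{X\neq\emptyset}(-1)^{|X|+1}\sum_{n\in A_X}\zeta^n .$$

If $X$ contains both $(v,0)$ and $(v,1)$ for some $v$, then $A_X$ is empty.

Otherwise, let $b_X$ be the product of the $p_v$ for the variables occurring in $X$ and the $q_C$ for the clauses meeting $X$. Then $A_X$ is the part of one residue class modulo $b_X$ that lies in $[0,N)$. So the inner sum is geometric, with $N/b_X$ terms and ratio $\zeta^{b_X}$. If $X$ misses some clause of $\Phi$, then $d\nmid b_X$. In that case the ratio is not $1$, and the sum vanishes because $\zeta^N=1$.

The remaining sets $X$ contain no two opposite literals and meet every clause of $\Phi$, including the trivial ones. They are exactly the satisfying assignments of $\Phi$. For such an $X$ we have $|X|=r$, and $d$ divides every $n\in A_X$. The inner sum therefore equals $N/b_X$. This is a product of numbers of the form $1+jQ$, so it is $1$ modulo $Q$. ∎

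The second lemma says that a presentation can be evaluated numerically. Its denominators may vanish at $e(1/d)$, so we move the point slightly.

**Lemma 3.** *Given positive integers $N,d$ in binary and a presentation (1), of any index, of the GF $h$ of a subset of $\{0,\dots,N-1\}$, one can compute $h(e(1/d))$ to within $1/4$ in polynomial time.*

*Proof.* Let $L$ be the length of the input. Then $M,k_i\le L$, and $N,d,|c_i|,|b_{ij}|\le2^L$. Put

$$\delta=2^{-2L-5},\qquad \theta=\frac{1+\delta}{d},\qquad z=e(\theta).$$

Since the coefficients of $h$ are $0$ or $1$,

$$|h(z)-h(e(1/d))|\le\sum_{n<N}2\pi n\delta\le\pi N^2\delta<\tfrac18 .$$

It remains to compute $h(z)$ to within $1/8$.

Let $b$ be one of the $b_{ij}$. Since $\delta\le|b|\delta\le\frac12$, the number $b+b\delta$ is at distance at least $\delta$ from $\mathbb Z$. Hence $b\theta$ is at distance at least $\delta/d$ from $\mathbb Z$, and

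$$|1-z^b|=2|\sin\pi b\theta|\ge 4\delta/d\ge 1/R,\qquad\text{where } R=2^{3L+3}.$$

So we may substitute $t=z$ in (1). Each summand is a product of at most $L+2$ factors $c_i$, $z^{a_i}$, $(1-z^{b_{ij}})^{-1}$, all of modulus at most $R$. An error of at most $\eta\le1$ in each factor changes the total by at most $L(L+2)(2R)^{L+1}\eta$. This is less than $1/8$ for some $\eta=2^{-O(L^2)}$.

To obtain the factors to within $\eta$, it suffices to compute the powers $z^{a_i}$ and $z^{b_{ij}}$ to within $\eta/(2R^2)$, that is, to $O(L^2)$ bits. To compute $z^a=e(a\theta)$, reduce the rational number $a\theta$ modulo $1$ exactly and sum the exponential series. All of this takes polynomial time. ∎

**Proof of Theorem 1.** Suppose that the $h_r$ have presentations of length $\mathrm{poly}(r)$. For inputs of length $m$, take the presentations of $h_1,\dots,h_m$ as advice.

Given a 3-CNF formula $\Phi$ in $r\le m$ variables, add the trivial clauses. This does not change $\#\Phi$. Compute $Q$, $N$ and $d=\prod_{C\in\Phi}q_C$. By Lemma 2, $h_r(e(1/d))$ is an integer, so Lemma 3 and rounding give it exactly. Multiply it by $(-1)^{r+1}$ and reduce modulo $Q$. Since $0\le\#\Phi\le2^r<Q$, Lemma 2 shows that the result is $\#\Phi$.

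Thus #3SAT ∈ FP/poly, and hence #P ⊆ FP/poly. ∎

## 4. Consequences

The same example gives the other non-closure theorems of Nguyen and Pak [NP, Theorems 1.3 and 1.4], again with inputs of index $1$ and outputs of any index.

**Corollary 4.** *Assume* #P ⊄ FP/poly. *For each operation below there are finite subsets of $\mathbb N$, presented with index at most $1$ and total length $\mathrm{poly}(r)$, for which the result has no presentation of length $\mathrm{poly}(r)$:*

1. *the union of $2r$ sets;*
2. *the intersection of $2r$ sets;*
3. *the Minkowski sum of two sets.*

*Proof.* Let $I=\{0,\dots,N-1\}$, with GF $w=(1-t^N)/(1-t)$.

(1) The union of the $A_\lambda$ has GF $h_r$.

(2) The sets $I\setminus A_\lambda$ have GFs $w-g_\lambda$, and their intersection has GF $w-h_r$.

(3) Put $k=2r$. Let $B_j=A_{\lambda_j}$ for $1\le j\le k$, and let $B_0=B_{k+1}=I$. The sets

$$U=\bigcup_{j=0}^{k+1}(jN+B_j),\qquad V=\{0,N,\dots,(k-1)N\}$$

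are disjoint unions of $O(r)$ arithmetic progressions, so they have presentations as required. For $0\le s\le2k$, the part of $U+V$ in the block $sN+I$ is the translate by $sN$ of the union of the $B_j$ with $s-k<j\le s$. This union includes $B_0$ if $s<k$, and it includes $B_{k+1}$ if $s>k$. For $s=k$ it is $B_1\cup\dots\cup B_k$. So $U+V$ has GF

$$t^{kN}h_r+\sum_{0\le s\le 2k,\ s\ne k}t^{sN}w .$$

In each case, a presentation of polynomial length for the result gives one for $h_r$. Theorem 1 rules this out. ∎

**The formulation with languages.** Nguyen and Pak also state their theorem as the non-collapse of a hierarchy $\mathsf{GH}$ to its bottom level $\mathsf G$. A language is in $\mathsf G$ if its words of length $m$, read as binary integers, form a set with a presentation of bounded index and length $\mathrm{poly}(m)$. The next level, $\Sigma_1^{\mathsf G}\subseteq\mathsf{GH}$, allows one projection of a two-variable GF.

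Write $N_r$ for the number $N$ of Section 2, and put $m_r=\lceil\log_2N_r\rceil$. Since $N_{r+1}\ge2N_r$, the $m_r$ are distinct, and $r\le m_r\le\mathrm{poly}(r)$. Consider the language whose words of length $m_r$ encode $\bigcup_\lambda A_\lambda$, and which has no words of other lengths. It lies in $\mathsf P$, since membership is a test of $2r$ congruences. It lies in $\Sigma_1^{\mathsf G}$ by means of $f_r$. If #P ⊄ FP/poly, Theorem 1 shows that it is not in $\mathsf G$. Hence $\mathsf P\not\subseteq\mathsf G$ and $\mathsf{GH}\ne\mathsf G$. These are the separations in [NP, Theorem 7.1 and Corollary 7.2].

**A quantitative form.** The proof turns a presentation of $h_r$ of length $L$ into a circuit of size $(L+r)^{O(1)}$ for #3SAT in $r$ variables. If such circuits need size $2^{\Omega(r)}$, then $L\ge2^{\Omega(r)}$. This is tight up to the constant in the exponent, since inclusion–exclusion gives a presentation of length $3^r\,\mathrm{poly}(r)$.

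**Scope.** The paper [NP] also identifies the higher levels of $\mathsf{GH}$ and proves a conditional lower bound for truncated theta functions. These are separate theorems, which are neither used nor reproved here. Evaluation on the unit circle cannot be expected to give the second one, because truncated theta sums can be approximated quickly [H].

## References

[AB] S. Arora and B. Barak, *Computational Complexity: A Modern Approach*, Cambridge University Press, 2009.

[B] A. Barvinok, A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed, *Math. Oper. Res.* 19 (1994), 769–779.

[BP] A. Barvinok and J. E. Pommersheim, An algorithmic theory of lattice points in polyhedra, in *New Perspectives in Algebraic Combinatorics*, Cambridge University Press, 1999, 91–147.

[BW] A. Barvinok and K. Woods, Short rational generating functions for lattice point problems, *J. Amer. Math. Soc.* 16 (2003), 957–979.

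[G] K. Gödel, Über formal unentscheidbare Sätze der Principia Mathematica und verwandter Systeme I, *Monatsh. Math. Phys.* 38 (1931), 173–198.

[H] G. A. Hiary, A nearly-optimal method to compute the truncated theta function, its derivatives, and integrals, *Ann. of Math.* 174 (2011), 859–889; arXiv:0711.5002.

[NP] D. Nguyen and I. Pak, Complexity of short generating functions, *Forum Math. Sigma* 6 (2018), e1; arXiv:1702.08660. Theorem numbers refer to the arXiv version.

[P] D. A. Plaisted, New NP-hard and NP-complete polynomial and integer divisibility problems, *Theoret. Comput. Sci.* 31 (1984), 125–138.

[SM] L. J. Stockmeyer and A. R. Meyer, Word problems requiring exponential time, *Proc. 5th ACM Symposium on Theory of Computing* (1973), 1–9.

[W] K. Woods, *Rational Generating Functions and Lattice Point Sets*, Ph.D. thesis, University of Michigan, 2004.
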